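\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace,tcolorbox,thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\random}{\textnormal{\textsc{Random}}\xspace}
\newcommand{\cluster}{\textnormal{\textsc{Cluster}}\xspace}
\newcommand{\binsstar}{\textnormal{\textsc{Bins}$^*$}\xspace}
\newcommand{\scatter}{\textnormal{\textsc{Scatter}}\xspace}
\newcommand{\rings}{\textnormal{\textsc{Rings}}\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
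\DeclareMathOperator{\capa}{cap}

\title{The Limits of Uncoordinated Unique IDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \defn{Uncoordinated Unique Identifiers Problem} (UUIDP), $n$ instances that cannot communicate hand out $d$ IDs from a universe of size $m$, and no ID should appear twice. Random IDs collide at the birthday rate $d^2/m$. Counters with random starting points achieve $nd/m$, but they fail as soon as their state is copied, for example by a virtual machine snapshot.

We prove that no algorithm escapes this dilemma. If an algorithm beats the birthday bound by an unbounded factor, then copying its state \emph{once}, at a random moment, causes a collision with probability $1-o(1)$. This holds with unlimited memory and with fresh randomness in both copies. We also give tight bounds for copies that are detected late and for bounded memory.

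For state that is never copied, we characterize which guarantees are achievable. The number of IDs needed to meet a monotone table of pairwise collision probabilities is given, within a factor of $13$, by a capacity of that table, and is attained by an algorithm that draws one random number. We also determine the optimal collision probability for every assignment of at most $m/2$ requests to each instance, up to a constant factor.
\end{abstract}

\section{Introduction}

Storage systems name their files and records, and encryption schemes label their messages, with values that must never repeat. These values are often produced on many machines that do not talk to each other. Dillinger, Farach-Colton, Tagliavini and Walzer~\cite{DFTW} formalized this task as the UUIDP. An adversary sends a total of $d$ requests to $n$ independent instances of an algorithm, and each request is answered with an ID from $[m]:=\{1,\dots,m\}$. A \defn{collision} occurs if two answers are equal.

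Two algorithms dominate practice. \random draws every ID at random, as random UUIDs do. Its worst-case collision probability is of order $d^2/m$, which we call the \defn{birthday bound}. \cluster, the algorithm used by RocksDB, draws one random ID and counts upward from it. Its collision probability is of order $nd/m$, and this is optimal in the worst case~\cite{DFTW}. For small $n$, \cluster can thus serve about the square of the number of requests that \random can.

This gain rests on an assumption about state. Suppose a process forks, a virtual machine is cloned, or a snapshot is restored. Two executions then continue from the same state. \random is unaffected, provided that both have fresh randomness, whereas \cluster collides on the next request. The hazard is well known~\cite{GR,RY}, and it arises equally for cryptographic nonces, where the standard options are again counters and random strings~\cite{NIST}. Since there are many ways to mix counters with randomness, one may hope for a design with the strengths of both. \emph{Can an algorithm beat the birthday bound and survive having its state copied?}

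A second question concerns reliable state. \cluster is optimal in the worst case but poor on skewed workloads. Another algorithm, \binsstar, is within a factor $O(\log m)$ of optimal on every workload with fewer than $m/\log m$ requests per instance~\cite{DFTW}. These are two points in a large design space. \emph{Which combinations of guarantees can one algorithm achieve?}

This paper answers both questions.

\subsection{Our results}

We call the copying of state a \defn{fork}. Our adversaries are oblivious: they see neither the IDs nor the state. The following statements are made precise in Section~\ref{sec:overview}.
\begin{itemize}
\item Our main theorem is an \emph{all-or-nothing law}. If an algorithm beats the birthday bound by a factor $G$, then one fork at a uniformly random time causes a collision with probability at least $1-2\exp(-\Omega(\sqrt{\log G}))$. Among algorithms that survive such a fork with probability $1-o(1)$, \random is optimal up to a factor $1+o(1)$.
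\item If forks are noticed within $\tau$ requests, the optimal worst-case collision probability is $\Theta(\min(1,\,d^2/m,\,nd/m+n^2\tau/\sqrt m))$.
\item If there are no forks, but an instance has only $S$ states besides a request counter, it is $\Theta(\min(1,\,d^2/m,\,nd/m+n^2/S))$.
\item With reliable state, a \emph{capacity criterion} determines which pairwise collision probabilities are simultaneously achievable. One family of algorithms, \rings, achieves all of them. Every algorithm is matched by a member of this family, up to a constant factor, on all workloads where it fails with probability at most $1/(4\log m)$ and no demand exceeds $m/2$.
\item For demands $m/2\ge d_1\ge\dots\ge d_n$, the best possible collision probability obeys a \emph{square-root law}: it is $\Theta(\min(1,(\sqrt{d_2}+\dots+\sqrt{d_n})^2/m))$.
\end{itemize}
By the first result, a system that cannot rule out unnoticed forks needs IDs of $2\log d-O(1)$ bits, however it generates them, even if it is content with a success probability of one percent.

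\subsection{Related work}

The closest work is~\cite{DFTW}, from which we take the problem and the algorithms \random, \cluster and \binsstar. That paper considers neither forks nor memory. It determines the optimal collision probability for equal demands and for two instances, and within a factor $O(\log m)$ for general demands below $m/\log m$. The necessity half of our capacity criterion is its lower-bound argument for the competitive ratio, run with arbitrary weights. What is new is that this argument is the only obstruction.

Garfinkel and Rosenblum~\cite{GR} and Ristenpart and Yilek~\cite{RY} describe security failures caused by virtual machine resets. Zenner~\cite{Zenner} bounds the collision probabilities of specific nonce generators under resets that wipe their state. Menuhin and Naor~\cite{MN} study the memory needed to generate a permutation that is hard to guess. We know of no earlier lower bound for arbitrary ID generators under forks.

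Two of our tools come from the theory of Markov chains. The second-moment computation in Lemma~\ref{lem:second} adapts one of Le Gall and Rosen~\cite{LGR}. Lyons, Peres and Schramm~\cite{LPS} use that computation to show that two copies of a transitive chain with infinitely many expected intersections meet infinitely often. They first obtain probability $1/4$, and then probability $1$, using transitivity in both steps. An ID generator has no such symmetry, and we use a maximum principle in its place. The ring sizes in \rings play the role of the first-entrance measure in the capacity estimate of Benjamini, Pemantle and Peres~\cite{BPP}.

\subsection{Organization}

Section~\ref{sec:model} defines the model, and Section~\ref{sec:overview} states the algorithms and theorems. Section~\ref{sec:sets} collects estimates on random sets. Sections~\ref{sec:fork} and~\ref{sec:worst} treat forks and memory. Sections~\ref{sec:capacity} and~\ref{sec:fixed} treat reliable state, and can be read directly after Section~\ref{sec:sets}.

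\section{Model and Definitions}\label{sec:model}

An \defn{algorithm} $\A$ has a finite set of states, one of which is initial. On a request it samples an ID from $[m]$ together with a new state. It uses fresh randomness and a distribution that depends only on the current state. Unless we say otherwise, the number of states is unrestricted. In particular, every distribution on permutations of $[m]$, which is how~\cite{DFTW} defines an algorithm, can be implemented.

A \defn{demand profile} $D=(d_1,\dots,d_n)$ sends $d_i$ requests to the $i$th of $n$ independent instances. We write $p_\A(D)$ for the probability that some ID is returned twice, by one instance or by two, and we let $p_*(D):=\min_\A p_\A(D)$. For profiles with entries at most $m$ we may assume that an instance never repeats itself. Indeed, replacing its first repetition and all later IDs by unused IDs changes only executions that already had a collision.

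\paragraph{Forks.}
A \defn{demand forest} $F$ is a rooted forest whose nodes are requests. A root is served from the initial state. Any other node is served from the state left by its parent. All nodes use independent randomness, and $p_\A(F)$ is the probability that two nodes receive the same ID. A \defn{fork} is a node with several children, so demand profiles are the forests without forks. A rollback is also a fork, whose branches happen to run one after the other.

The \defn{delay} of $F$ is the largest distance from a fork to one of its descendants, or $0$ if there is no fork. Delay $\tau$ models a system that notices a fork within $\tau$ requests and then replaces all copies by new instances. Let $\F(n,d,\tau)$ be the set of forests with at most $n$ leaves, at most $d$ nodes, and delay at most $\tau$.

\paragraph{Memory.}
An algorithm has \defn{width} $S$ if, for every $t$, at most $S$ states can be reached after exactly $t$ requests. This allows $\log S$ bits of memory plus a free request counter.

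\paragraph{Notation.}
The symbols $O$, $\Omega$ and $\Theta$ hide absolute constants, $\log$ is binary, and $\norm{\cdot}$ is the Euclidean norm.

\section{Overview}\label{sec:overview}

We recall the two basic algorithms. \random answers each request with a freshly drawn uniform ID among those it has not yet returned. \cluster draws $x\in[m]$ uniformly and returns $x,x+1,\dots$ modulo $m$. By \cite[Theorem~1 and Corollary~17]{DFTW}, for $2\le n\le d$,
\begin{equation}\label{eq:known}
\inf_\A\ \max_{F\in\F(n,d,0)}p_\A(F)=\Theta\big(\min(1,nd/m)\big),
\end{equation}
and \cluster attains this bound.

\subsection{A Single Fork}

Fix $h\ge1$. For $0\le t<h$, let $F_t$ be the forest in which one instance serves $t$ requests and is then copied, after which each copy serves $h-t$ more. Thus $F_0$ is the profile $(h,h)$. The collision probability under a random fork is
\[
\phi_\A(h):=\frac1h\sum_{t=0}^{h-1}p_\A(F_t).
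\]
For \random, both $p_\A((h,h))$ and $\phi_\A(h)$ are at most $h^2/m$. \cluster lowers the first to $O(h/m)$ and raises the second to nearly $1$. Our main theorem says that any unbounded improvement has this consequence.

\begin{restatable}{theorem}{thmfork}\label{thm:fork}
There is a constant $c>0$ such that the following hold for all $m$, $h$ and $\A$.
\begin{enumerate}
\item[(i)] If $p_\A((h,h))\le h^2/(Gm)$ for some $G\ge1$, then $\phi_\A(h)\ge1-2\exp(-c\sqrt{\log G})$.
\item[(ii)] $p_\A((h,h))\ge\big(1-2\sqrt{\phi_\A(h)}\big)^3\,h^2/m$.
\end{enumerate}
\end{restatable}

When $h\ge\sqrt m$, part (i) applies to every algorithm with $G=h^2/m$. Since request counters are allowed, a clock does not help either, as long as the copies receive their requests at the same predetermined times.

The difficulty is that two instances without repetitions \emph{always} share at least $h^2/m$ IDs in expectation. An algorithm wins only by making collisions rare and large. We call a history safe if a fork at that point has a fair chance of being harmless, and we count only IDs produced from safe histories. We then show that collisions among these IDs cannot come in large groups. If they did, a sequence of extremal choices would lead to a safe history from which two copies get many successive chances to collide, which is a contradiction.

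\subsection{Worst-Case Analysis with Bounded Delay or Bounded Memory}

If forks are noticed quickly, part of the advantage of \cluster can be kept. The following algorithm moves through the universe like \cluster but looks like \random locally.

\begin{tcolorbox}[title={Algorithm $\scatter(k)$}]
Arrange $\lfloor m/(2k)\rfloor$ disjoint bins of $2k$ IDs in a cycle, and start at a uniformly random bin. Answer each request with a freshly drawn uniform ID among the unused IDs of the current bin. After $k$ requests, move to the next bin.
\end{tcolorbox}

For every choice of parameters, one of \random, \cluster and $\scatter(\lceil\tau\sqrt m\,\rceil)$ is optimal.

\begin{restatable}{theorem}{thmdelay}\label{thm:delay}
For all integers $2\le n\le d$ and $\tau\ge0$,
\[
\inf_\A\ \max_{F\in\F(n,d,\tau)}p_\A(F)=\Theta\Big(\min\Big(1,\ \frac{d^2}m,\ \frac{nd}m+\frac{n^2\tau}{\sqrt m}\Big)\Big).
\]
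\end{restatable}

Forks also explain the role of memory in the original problem, because two instances that happen to reach the same state behave like copies from then on.

\begin{restatable}{theorem}{thmmemory}\label{thm:memory}
For all integers $2\le n\le d$ and $S\ge1$,
\[
\inf_{\A\text{ of width }S}\ \max_{F\in\F(n,d,0)}p_\A(F)=\Theta\Big(\min\Big(1,\ \frac{d^2}m,\ \frac{nd}m+\frac{n^2}S\Big)\Big).
\]
\end{restatable}

\subsection{Achievable Guarantees with Reliable State}

We now turn to demand profiles and unrestricted memory, with $m\ge2$. A \defn{budget} is a function $P:[H]^2\to(0,\infty)$ that is symmetric and nondecreasing in each argument. It specifies the collision probability we tolerate between an instance with demand $a$ and one with demand $b$. An algorithm \defn{meets} $P$ if it never repeats itself within $H$ requests and $p_\A((a,b))\le P(a,b)$ for all $a,b\in[H]$. In that case $p_\A(D)\le\sum_{i<j}P(d_i,d_j)$ for all $D\in[H]^n$. The \defn{capacity} of $P$ is
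\[
\capa(P):=\bigg(\min_w\sum_{a,b\in[H]}w_aw_b\frac{P(a,b)}{\max(a,b)}\bigg)^{-1},
\]
where $w$ ranges over probability vectors on $[H]$.

Write $P_{ij}:=P(2^i,2^j)$. Let $J$ be the largest $j\ge0$ with $2^j\le H$ and $P_{jj}\le1$, or $-1$ if there is none. For $j=0,\dots,J$ in turn, let $\nu_j$ be the smallest nonnegative real such that
\begin{equation}\label{eq:greedy}
\sum_{i\le j}\nu_iP_{ij}\ge2^j.
\end{equation}

\begin{tcolorbox}[title={Algorithm $\rings(P)$}]
For $0\le i\le J$, ring $i$ consists of $\lfloor6\nu_i\rfloor$ IDs, evenly spaced on a circle of circumference $1$. The rings are disjoint, and $H$ further IDs form a reserve. Draw one uniform point $\xi$ on the circle.

On request $t$, let $j=\lfloor\log t\rfloor$. If $j\le J$, return the smallest unused ID that lies in the arc $[\xi,\xi+P_{ij}/2)$ of some ring $i\le j$. Otherwise return the $t$th ID of the reserve.
\end{tcolorbox}

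Each ring behaves like \cluster at its own speed. Because all rings share $\xi$, the collision probability of two instances is governed by the longest relevant arc, and not by the sum over the rings.

\begin{restatable}{theorem}{thmcapacity}\label{thm:capacity}
If some algorithm with universe $[m]$ meets $P$, then $m\ge\max(H,\capa(P))$. Conversely, $\rings(P)$ meets $P$ and uses at most $H+12\capa(P)$ IDs.
\end{restatable}

The optimal ID length for every budget is thereby known to within four bits. An algorithm could still hope to gain on profiles with many instances, by correlating the collisions of different pairs. When collisions are unlikely, the gain is at most a constant factor.

\begin{restatable}{theorem}{thmnormal}\label{thm:normal}
For every algorithm $\A$ with universe $[m]$ there is a budget $P$ such that $\rings(P)$ uses at most $m$ IDs and
\[
p_{\rings(P)}(D)=O(p_\A(D))
\]
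for all profiles $D$ with entries at most $m/2$ and $p_\A(D)\le1/(4\log m)$.
\end{restatable}

\subsection{Fixed Demand Profiles and Competitive Analysis}

Next we determine $p_*(D)$, the benchmark of competitive analysis.

\begin{restatable}{theorem}{thmsqrt}\label{thm:sqrt}
Let $D=(d_1,\dots,d_n)$ with $n\ge2$ and $m/2\ge d_1\ge\dots\ge d_n\ge1$. Then
\[
p_*(D)=\Theta\Big(\min\Big(1,\ \frac{(\sqrt{d_2}+\dots+\sqrt{d_n})^2}m\Big)\Big).
\]
\end{restatable}

Together with Theorem~\ref{thm:capacity}, this yields the whole tradeoff between the two objectives of~\cite{DFTW}. Call $\A$ \defn{$(\alpha,\beta)$-good} if $p_\A(D)\le\alpha n\norm D_1/m$ and $p_\A(D)\le\beta\,p_*(D)$ for all $n\ge2$ and all profiles $D$ with $n$ entries, each at most $m/2$.

\begin{restatable}{corollary}{cortradeoff}\label{cor:tradeoff}
Let $1\le\alpha\le\beta$. If an $(\alpha,\beta)$-good algorithm exists, then $\alpha\log(2\beta/\alpha)=\Omega(\log m)$. If $\alpha\log(2\beta/\alpha)\ge\log m$, then some $\rings(P)$ with universe $[m]$ is $(O(\alpha),O(\beta))$-good.
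\end{restatable}

In particular, worst-case optimality forces competitive ratio $m^{\Omega(1)}$, and it is compatible with ratio $O(m^\eps)$ for every fixed $\eps>0$.

\section{Intersections of Random Sets}\label{sec:sets}

We often use the second-moment bound $\Pr[W>0]\ge(\E W)^2/\E W^2$ for $W\ge0$. The \defn{marginal vector} of a random set $Y$ is $q(x):=\Pr[x\in Y]$. If $Y\subseteq[m]$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\norm q^2\ge(\E|Y|)^2/m.
\end{equation}
For independent $Y,Y'$ with marginal vectors $q,q'$ we have $\E|Y\cap Y'|=\ip q{q'}$. If moreover $|Y|\le a$ and $|Y'|\le b$, then, as in \cite[Lemma~23]{DFTW},
\begin{equation}\label{eq:pair}
\Pr[Y\cap Y'\ne\emptyset]\ge\ip q{q'}/\min(a,b).
\end{equation}
The next two lemmas pass from two instances to many.

\begin{lemma}\label{lem:many}
Let $Y_1,\dots,Y_n$ be i.i.d.\ random subsets of a finite set, with $n\ge2$ and marginal vector $q$. Suppose that $\E|Y_1\cap Y_2|^2\le\gamma\norm q^2$ for some $\gamma>0$. Then two of the sets intersect with probability at least $\frac16\min\big(1,\binom n2\norm q^2/\gamma\big)$.
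\end{lemma}
\begin{proof}
Let $W_{ij}:=|Y_i\cap Y_j|$, $W:=\sum_{i<j}W_{ij}$ and $\lambda:=\E W=\binom n2\norm q^2$. We may assume $\lambda>0$. Since $\E W_{12}^2=\sum_{x,y}\Pr[x,y\in Y_1]^2$, Cauchy--Schwarz gives
\[
\E[W_{12}W_{13}]=\sum_{x,y}\Pr[x,y\in Y_1]\,q(x)q(y)\le\sqrt\gamma\,\norm q^3.
\]
The expansion of $W^2$ contains $n(n-1)(n-2)\le(n(n-1))^{3/2}$ terms of this type. Terms with disjoint indices factor. Hence
\[
\E W^2\le\gamma\lambda+\sqrt\gamma\,(2\lambda)^{3/2}+\lambda^2\le3\lambda(\gamma+\lambda),
\]
and $\Pr[W>0]\ge\lambda/(3(\gamma+\lambda))\ge\frac16\min(1,\lambda/\gamma)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\omega_1,\dots,\omega_n$ be independent. For $i\ne j$, let $E_{ij}=E_{ji}$ be an event determined by $\omega_i$ and $\omega_j$. Suppose that $\sum_{j\ne i}\Pr[E_{ij}\mid\omega_i]\le1$ always holds, for every $i$. Then, with $\lambda:=\sum_{i<j}\Pr[E_{ij}]$, some $E_{ij}$ occurs with probability at least $\lambda/(3+\lambda)$.
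\end{lemma}
\begin{proof}
Let $W$ count the events that occur. In $\E W^2$, pairs of equal events contribute $\lambda$, and pairs with disjoint indices contribute at most $\lambda^2$. Pairs with one common index contribute at most $\sum_i\E\big(\sum_{j\ne i}\Pr[E_{ij}\mid\omega_i]\big)^2\le2\lambda$. Now apply the second-moment bound.
\end{proof}

\section{Lower Bound Against a Single Fork}\label{sec:fork}

This section proves Theorem~\ref{thm:fork}. We attach a number, the energy, to every set of histories. Small energy implies the birthday bound for the IDs produced from these histories. Large energy implies that one of them is vulnerable to a fork.

\subsection{Markings and Their Energy}

Fix $\A$ and $h$. A \defn{history} $u$ is a sequence of $|u|\le h$ pairs (ID, state) that an instance produces with positive probability. The histories form a finite tree, whose root $o$ is the empty history. A \defn{run from $u$} is the random extension of $u$ to length $h$. Two runs from $u$ \defn{meet} if some ID is produced by both after $u$.

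A \defn{marking} is any set $\M$ of histories of length less than $h$. An ID is \defn{marked} if it is produced in a step taken from a history $v\in\M$ and does not occur in $v$. An ID is therefore marked at most once in a run. Let $M_u$ be the set of IDs that are marked after $u$ in a run from $u$, and let $g_u$ be its marginal vector. The \defn{energy} of $\M$ is
\[
K:=\max_u\norm{g_u}^2,
\]
where $u$ ranges over all histories. If $v$ is a random one-step extension of $u$ and $e$ is the indicator vector of the ID marked in that step (zero if there is none), then
\begin{equation}\label{eq:step}
g_u=\E[e+g_v].
\end{equation}

\begin{lemma}\label{lem:second}
Let $M_u$ and $M'_v$ come from independent runs from $u$ and $v$. Then
\[
\E|M_u\cap M'_v|^2\le(1+4K)\norm{g_u}\norm{g_v}.
\]
In particular, two independent runs from $u$ meet with probability at least $\norm{g_u}^2/(1+4K)$.
\end{lemma}
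\begin{proof}
Let $\pi(x,y)$ be the probability that a run from $u$ marks $x$ and later marks $y$. If $w$ denotes the history just after $x$ is marked, then $\pi(x,\cdot)=\E[\one\{x\in M_u\}\,g_w]$. By the triangle inequality, $\norm{\pi(x,\cdot)}\le g_u(x)\sqrt K$. Therefore
\begin{align*}
\sum_{x,y}\Pr[x,y\in M_u]^2&=\norm{g_u}^2+\sum_{x\ne y}\big(\pi(x,y)+\pi(y,x)\big)^2\\
&\le\norm{g_u}^2+4\sum_x\norm{\pi(x,\cdot)}^2\le(1+4K)\norm{g_u}^2.
\end{align*}
The same holds for $v$. Since $\E|M_u\cap M'_v|^2=\sum_{x,y}\Pr[x,y\in M_u]\Pr[x,y\in M'_v]$, the first claim follows by Cauchy--Schwarz. The second is the second-moment bound with $v=u$.
\end{proof}

Taking $u=o$ and using~\eqref{eq:cs}, we obtain for every marking
\begin{equation}\label{eq:birthday}
p_\A((h,h))\ge\frac{(\E|M_o|)^2}{(1+4K)\,m}.
\end{equation}

\subsection{A Maximum Principle}

\begin{lemma}\label{lem:max}
If $K>0$, then $\norm{g_u}^2=K$ for some $u\in\M$. Two independent runs from this $u$ meet with probability at least $K/(1+4K)$.
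\end{lemma}
\begin{proof}
Let $u$ be a longest history with $\norm{g_u}^2=K$. Then $|u|<h$. If $u\notin\M$, then by~\eqref{eq:step} $g_u$ is an average of the vectors of its one-step extensions. These all have smaller norm, which is impossible. The second claim follows from Lemma~\ref{lem:second}.
\end{proof}

This bound never exceeds $1/4$. To get close to $1$, we apply it to a nested sequence of markings.

\begin{lemma}\label{lem:strong}
For each $\eta\in(0,1/2]$ there is a number $K^*(\eta)=\exp(O(\log^2(1/\eta)))$ with the following property. If $\M$ has energy at least $K^*(\eta)$, then there is a $u\in\M$ from which two independent runs meet with probability greater than $1-\eta$.
\end{lemma}
\begin{proof}
Let $r:=\lceil20\ln(3/\eta)\rceil$, $\eps:=\eta/(100r)$ and $K^*(\eta):=(4/\eps^2)^r$.

\emph{Step 1: Nested regions.} We construct markings $\M=\M_1\supseteq\M_2\supseteq\dots\supseteq\M_{r+1}$ whose energies satisfy $K_i\ge(4/\eps^2)^{r+1-i}$. Suppose that $\M_i$ is given, with $i\le r$, and write $g^i_v$ for its marginal vectors. By Lemma~\ref{lem:max} there is a $u_i\in\M_i$ with $\norm{g^i_{u_i}}^2=K_i$. Put $f_i:=g^i_{u_i}/K_i$. Then $\norm{f_i}=K_i^{-1/2}$, and the entries of $f_i$ lie between $0$ and $1/K_i\le\eps$. For a history $v$ that extends $u_i$, define
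\[
z_i(v):=\ip{f_i}{g^i_v},\qquad c_i(v):=\sum_x f_i(x),
\]
where the sum is over the IDs that $\M_i$ marks between $u_i$ and $v$. These functions have the following properties.
\begin{itemize}
\item We have $0\le z_i\le1$, by Cauchy--Schwarz and the definition of $K_i$. Also $z_i(u_i)=1$, and $z_i(v)=0$ if $|v|=h$.
\item We have $c_i(u_i)=0$, and each step increases $c_i$ by an amount in $[0,\eps]$.
\item By~\eqref{eq:step}, $z_i+c_i$ is a martingale along a run.
\end{itemize}
Let $\R_i$ be the set of extensions $v$ of $u_i$ such that $z_i\ge1-\eps$ and $c_i\le\eps$ hold at every history from $u_i$ to $v$, inclusive. Then $u_i\in\R_i$. A run that starts in $\R_i$ leaves it at some point and never returns. Set
\[
\M_{i+1}:=\M_i\cap\R_i.
\]

To bound $K_{i+1}$, let $v$ be the first history outside $\R_i$ in a run from $u_i$. By optional stopping, $\E c_i(v)=\E[1-z_i(v)]$. The variables $c_i(v)$ and $1-z_i(v)$ are nonnegative, and one of them exceeds $\eps$, so $\E c_i(v)\ge\eps/2$. The IDs that $\M_i$ marks between $u_i$ and $v$ are exactly those that $\M_{i+1}$ marks in the whole run. Hence
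\[
\eps/2\le\E c_i(v)=\ip{f_i}{g^{i+1}_{u_i}}\le\sqrt{K_{i+1}/K_i},
\]
which is the required bound.

The regions are nested. Indeed, let $i<r$, and suppose that $v$ extends $u_{i+1}\in\R_i$ but is not in $\R_i$. Then $\M_{i+1}$ marks nothing after $v$, so $z_{i+1}(v)=0$ and $v\notin\R_{i+1}$. Thus $\R_1\supseteq\dots\supseteq\R_r$, and $u:=u_r$ lies in $\M$ and in every $\R_i$.

\emph{Step 2: Each region gives a chance to meet.} Consider two independent runs from $u$. Let $v_i$ and $v'_i$ be their first histories outside $\R_i$. The first run visits $v_r,v_{r-1},\dots,v_1$ in this order, possibly with ties, and likewise for the second. Since $u\in\R_i$ and $c_i(v_i)\le2\eps$, optional stopping gives
\[
\E[1-z_i(v_i)]=1-z_i(u)-c_i(u)+\E c_i(v_i)\le3\eps.
\]
Let $\mathcal G_i$ be the event that $z_i(v_i)\ge7/8$ and $z_i(v'_i)\ge7/8$. By Markov's inequality, $\mathcal G_i$ fails with probability at most $48\eps$.

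Suppose that $\mathcal G_i$ holds, and write $g:=g^i_{v_i}$ and $g':=g^i_{v'_i}$. Then
\[
\norm{g+g'}\ge\ip{f_i}{g+g'}/\norm{f_i}\ge\tfrac74\sqrt{K_i}.
\]
As $\norm g^2,\norm{g'}^2\le K_i$, this implies $\ip g{g'}\ge K_i/2$. Let $\mathcal C_i$ be the event that some ID is marked by $\M_i$ both after $v_i$ in the first run and after $v'_i$ in the second. Given $(v_i,v'_i)$, the two continuations are independent runs from $v_i$ and $v'_i$. By Lemma~\ref{lem:second} and the second-moment bound, on $\mathcal G_i$ we have
\begin{equation}\label{eq:chance}
\Pr[\mathcal C_i\mid v_i,v'_i]\ge\frac{(K_i/2)^2}{(1+4K_i)K_i}\ge\frac1{20}.
\end{equation}

\emph{Step 3: The chances come one after another.} The pair $(v_i,v'_i)$ determines $\mathcal G_j$ for all $j\ge i$. It also determines $\mathcal C_j$ for all $j>i$, because $\M_j\subseteq\R_i$ marks nothing after a run has left $\R_i$. Applying~\eqref{eq:chance} for $i=1,2,\dots,r$ in turn, we find that the probability that all $\mathcal G_i$ hold and no $\mathcal C_i$ holds is at most $(19/20)^r$. The runs therefore fail to meet with probability at most
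\[
(19/20)^r+48r\eps\le\eta/3+0.48\,\eta<\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:fork}}

\thmfork*
\begin{proof}
Write $\phi:=\phi_\A(h)$. For $|u|<h$, let $\sigma(u)$ be the probability that $F_{|u|}$ has no collision, given that the history before the fork is $u$. Let $U$ be the history of an instance after a uniformly random number $t\in\{0,\dots,h-1\}$ of requests, so that $\E\sigma(U)=1-\phi$. The step taken from $u$ produces a new ID with probability at least $\sigma(u)$. Hence every marking satisfies
\begin{equation}\label{eq:count}
\E|M_o|\ge h\,\E\big[\sigma(U)\,\one\{U\in\M\}\big].
\end{equation}

(i) Let $\eta:=1-\phi$. We may assume $\eta>0$. Choose $\M:=\{u:\sigma(u)\ge\eta/2\}$. Two runs from any $u\in\M$ meet with probability at most $1-\eta/2$, so $K<K^*(\eta/2)$ by Lemma~\ref{lem:strong}. By~\eqref{eq:count}, $\E|M_o|\ge h\eta/2$. Now~\eqref{eq:birthday} gives
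\[
G\le\frac{4(1+4K^*(\eta/2))}{\eta^2}=\exp\big(O(\log^2(2/\eta))\big).
\]
Solving for $\eta$ proves the claim.

(ii) We have $\phi>0$, since the first IDs in $F_0$ agree with positive probability. We may assume that $y:=2\sqrt\phi<1$. Choose $\M:=\{u:1-\sigma(u)\le y/4\}$. By Lemma~\ref{lem:max}, $K/(1+4K)\le y/4$, which is equivalent to $1/(1+4K)\ge1-y$. For every $u$,
\[
\sigma(u)\,\one\{u\in\M\}\ge1-\frac4y\big(1-\sigma(u)\big).
\]
So~\eqref{eq:count} gives $\E|M_o|\ge h(1-4\phi/y)=h(1-y)$, and~\eqref{eq:birthday} gives $p_\A((h,h))\ge(1-y)^3h^2/m$.
\end{proof}

\section{Worst-Case Bounds with Bounded Delay or Bounded Memory}\label{sec:worst}

Throughout this section, $N:=\binom n2$. By Lemma~\ref{lem:second}, we may apply Lemma~\ref{lem:many} with $\gamma=1+4K$ to the marked sets of $n$ independent runs from one history. In particular, if a marking has $\E|M_o|\ge h/2$, then~\eqref{eq:cs} gives, for $n$ instances,
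\begin{equation}\label{eq:manybirthday}
p_\A((h,\dots,h))\ge\frac16\min\Big(1,\frac{Nh^2}{4(1+4K)\,m}\Big).
\end{equation}

\subsection{Bounded Delay}

\thmdelay*
\begin{proof}
\emph{Upper bound.} \random achieves $O(\min(1,d^2/m))$, and the case $\tau=0$ is~\eqref{eq:known}. We may thus assume that $\tau\ge1$ and $nd/m+n^2\tau/\sqrt m\le1/2$. Use $\scatter(k)$ with $k:=\lceil\tau\sqrt m\,\rceil$. We have $k\le m/4$ and $d\le m/4$. There are at least $m/(4k)$ bins, so no path of the forest returns to a bin that it has left.

A tree with $a$ nodes uses at most $\lceil a/k\rceil$ consecutive bins, starting from a uniform one. Two trees with $a$ and $b$ nodes therefore share a bin with probability at most $4(a+b+2k)/m$. The sum over all pairs of trees is $O(nd/m+n^2k/m)$.

Within a tree, a node never collides with an ancestor. Any other two nodes are both proper descendants of a fork, and the forest has at most $n\tau$ such nodes. Each ID is uniform among more than $k$ candidates, given all earlier draws. These pairs thus contribute at most $(n\tau)^2/k$. By the choice of $k$, the total is $O(nd/m+n^2\tau/\sqrt m)$.

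\emph{Lower bound.} Fix $\A$, and let $\delta>0$ be its maximum collision probability on $\F(n,d,\tau)$. In view of~\eqref{eq:known}, it suffices to prove
\[
\delta=\Omega\big(\min(1,\ d^2/m,\ n^2\tau/\sqrt m)\big),
\]
and we may assume that $\tau\ge1$, $d\ge2n$ and $\delta\le1/200$. Let $h_0:=\lfloor d/(2n)\rfloor$. We may also assume $\tau\le h_0$, since $n^2h_0/\sqrt m\ge d/(2\sqrt m)\ge\frac12\min(1,d^2/m)$. Put $B:=\lfloor h_0/\tau\rfloor$ and $h:=B\tau\ge d/(8n)$.

For $0\le t<h$, the forest with $t$ requests followed by $n$ branches of length $\tau$ lies in $\F(n,d,\tau)$. For $|u|=t$, let $\rho(u)$ be its collision probability given that the history before the fork is $u$. The mean of $\rho$ at each length is at most $\delta$. For $b\in[B]$, let
\[
\M_b:=\{u:(b-1)\tau\le|u|<b\tau\text{ and }\rho(u)\le4\delta\},
\]
and let $K_b$ be the energy of $\M_b$. Suppose that $K_b>0$, and take $u\in\M_b$ from Lemma~\ref{lem:max}. In a run from $u$, all IDs marked by $\M_b$ appear within $\tau$ steps. Lemma~\ref{lem:many} therefore gives
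\[
4\delta\ge\rho(u)\ge\frac16\min\Big(1,\frac{NK_b}{1+4K_b}\Big).
\]
It follows that $K_b/(1+4K_b)\le24\delta/N\le1/8$. Hence $K_b\le1/4$, and then $K_b\le48\delta/N$.

Now let $\M:=\bigcup_b\M_b$. Its marginal vectors are the sums of those of the $\M_b$. By the triangle inequality, its energy is $K\le48B^2\delta/N$. By Markov's inequality, each step of a run from $o$ marks an ID with probability at least $\frac34(1-4\delta)\ge\frac12$. So~\eqref{eq:manybirthday} yields
\[
\delta\ge\frac{Nh^2}{24(1+4K)\,m}.
\]
If $K\le1$, this gives $\delta=\Omega(d^2/m)$. Otherwise $1+4K\le240B^2\delta/N$, which gives $\delta^2=\Omega(N^2\tau^2/m)$.
\end{proof}

\subsection{Bounded Memory}

\thmmemory*
\begin{proof}
\emph{Upper bound.} Sampling IDs with replacement has width $1$ and achieves $O(d^2/m)$. For the other term, we may assume that $S\le m$ and $d\le m/2$. Arrange $S$ segments of $k:=\lfloor m/S\rfloor$ IDs in a cycle, and count upward from the start of a uniformly random segment. This algorithm has width $S$. Instances with demands $a$ and $b$ share a segment with probability at most $(\lceil a/k\rceil+\lceil b/k\rceil)/S\le2(a+b)/m+2/S$. Now sum over all pairs.

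\emph{Lower bound.} Let $h:=\lfloor d/n\rfloor$, and let $\delta$ be the collision probability of $n$ instances with demand $h$ each. By~\eqref{eq:known} it suffices to show that $\delta=\Omega(\min(1,d^2/m,n^2/S))$, and we may assume $\delta\le1/4$. Let $\M$ consist of the histories of length less than $h$ from which two independent runs meet with probability at most $1/5$. Then $K\le1$ by Lemma~\ref{lem:max}. Whether a history is in $\M$ depends only on its length and its last state. There are two cases.
\begin{itemize}
\item Case 1: For every $t<h$, the history after $t$ requests is in $\M$ with probability at least $3/4$. Then each step marks an ID with probability at least $3/4-\delta\ge1/2$, and~\eqref{eq:manybirthday} gives $\delta=\Omega(\min(1,d^2/m))$.
\item Case 2: This fails for some $t$. For instance $i$, let $Y_i$ be empty if its history after $t$ requests is in $\M$. Otherwise let $Y_i$ contain just its state at that time. The marginal vector $q$ of $Y_i$ has at most $S$ nonzero entries and sum at least $1/4$, so $\norm q^2\ge1/(16S)$. By Lemma~\ref{lem:many} with $\gamma=1$, two of the $Y_i$ intersect with probability $\Omega(\min(1,n^2/S))$. Given any such histories, the two instances go on to collide with probability more than $1/5$.\qedhere
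\end{itemize}
\end{proof}

\section{Achievable Guarantees with Reliable State}\label{sec:capacity}

\subsection{The Capacity Criterion}

We state the lower bound in a form that we will use twice.

\begin{lemma}\label{lem:gram}
Let $\kappa>0$. For $a\in[H]$, let $Y_a\subseteq[m]$ be a random set with $|Y_a|\le a$ and $\E|Y_a|\ge\kappa a$. Suppose that $P(a,b)\ge\Pr[Y_a\cap Y'_b\ne\emptyset]$ for all $a,b$, where $Y'_b$ is an independent copy of $Y_b$. Then $\capa(P)\le m/\kappa^2$.
\end{lemma}
\begin{proof}
Let $q_a$ be the marginal vector of $Y_a$. By~\eqref{eq:pair} and Cauchy--Schwarz, every probability vector $w$ satisfies
\[
\sum_{a,b}w_aw_b\frac{P(a,b)}{\max(a,b)}\ge\sum_{a,b}w_aw_b\frac{\ip{q_a}{q_b}}{ab}=\Big\lVert\sum_a\frac{w_aq_a}a\Big\rVert^2\ge\frac{\kappa^2}m.\qedhere
\]
\end{proof}

\thmcapacity*
\begin{proof}
An algorithm that meets $P$ returns $H$ distinct IDs, so $m\ge H$. Lemma~\ref{lem:gram}, applied with $\kappa=1$ to the sets of its first $a$ IDs, gives $m\ge\capa(P)$. It remains to check three properties of $\rings(P)$.

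\emph{It uses few IDs.} Assume $J\ge0$, since otherwise there are no rings, and let $V:=\sum_j\nu_j>0$. Whenever $\nu_j>0$, inequality~\eqref{eq:greedy} is an equality. Hence
\[
\sum_{i,j}\nu_i\nu_j\frac{P_{ij}}{2^{\max(i,j)}}\le2\sum_j\nu_j\sum_{i\le j}\frac{\nu_iP_{ij}}{2^j}=2V.
\]
The probability vector with mass $\nu_j/V$ at $2^j$ thus shows that $\capa(P)\ge V/2$. So the rings contain at most $6V\le12\capa(P)$ IDs.

\emph{It never runs out.} Consider request $t$, with $j=\lfloor\log t\rfloor\le J$. Since $P_{ij}\le1$, the arc on ring $i\le j$ contains more than $\lfloor6\nu_i\rfloor P_{ij}/2-1\ge3\nu_iP_{ij}-\frac32$ IDs. By~\eqref{eq:greedy}, the arcs together contain more than $3\cdot2^j-\frac32(j+1)\ge2^{j+1}-2\ge t-1$ IDs. One of them is therefore unused.

\emph{It meets the budget.} Consider demands $a\le b$. We may assume $P(a,b)\le1$, so the instance with demand $a$ does not reach the reserve. A common ID must then lie on a ring $i$ with $2^i\le a$. On such a ring, both instances use only arcs of length $P_{ij}/2$ with $2^j\le b$. By monotonicity, these lengths are at most $P(a,b)/2$. A collision on any ring thus requires the two starting points to be within distance $P(a,b)/2$. This has probability at most $P(a,b)$.
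\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}

It would be natural to take $P(a,b)=p_\A((a,b))$. However, rare outcomes that collide with many others can make the sum of these values much larger than $p_\A(D)$. We first remove such outcomes.

\thmnormal*
\begin{proof}
Assume that $\A$ does not repeat itself. Let $H:=\lfloor m/2\rfloor$ and $L:=\lfloor\log m\rfloor$. For $0\le i<L$, let $X_i(\omega)$ be the set of the first $2^i$ IDs of an instance with outcome $\omega$. Define
\[
f_{ij}(\omega):=\Pr_{\omega'}[X_i(\omega)\cap X_j(\omega')\ne\emptyset].
\]
Let $\theta_{ij}$ be the smallest number with $\Pr[f_{ij}>\theta_{ij}]\le1/(2L)$. Since $f_{ij}$ takes finitely many values, $\Pr[f_{ij}\ge\theta_{ij}]>1/(2L)$. Like $f_{ij}$, the number $\theta_{ij}$ is nondecreasing in $i$ and $j$.

Let $\tilde X_i:=X_i$ if $f_{ij}\le\theta_{ij}$ for all $j$, and $\tilde X_i:=\emptyset$ otherwise. Then $\E|\tilde X_i|\ge2^i/2$. Define a budget on $[H]^2$ by
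\[
Q(a,b):=\max_{2^i\le a,\ 2^j\le b}\Pr[\tilde X_i(\omega)\cap\tilde X_j(\omega')\ne\emptyset].
\]
It is positive by~\eqref{eq:cs} and~\eqref{eq:pair}. Lemma~\ref{lem:gram}, with $Y_a=\tilde X_{\lfloor\log a\rfloor}$ and $\kappa=1/4$, gives $\capa(Q)\le16m$. So $P:=384\,Q$ has capacity at most $m/24$, and $\rings(P)$ uses at most $m$ IDs.

Now let $D$ be as in the statement, and put $\lambda:=\sum_{k<l}Q(d_k,d_l)$. As $p_{\rings(P)}(D)\le384\lambda$, it suffices to show that $\lambda\le4p_\A(D)$. Write $f^{kl}$ and $\theta^{kl}$ for $f_{ij}$ and $\theta_{ij}$ with $i=\lfloor\log d_k\rfloor$ and $j=\lfloor\log d_l\rfloor$.

We claim that $T_k:=\sum_{l\ne k}\theta^{kl}\le1$ for every $k$. Given the outcome of instance $k$, its collisions with the other instances are independent. If $T_k>1$, we would therefore have
\[
p_\A(D)\ge\frac12\,\E\min\Big(1,\sum_{l\ne k}f^{kl}\Big)\ge\frac12\sum_{l\ne k}\frac{\theta^{kl}}{T_k}\Pr[f^{kl}\ge\theta^{kl}]>\frac1{4L},
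\]
contrary to the assumption on $D$.

For $k<l$, choose $i,j$ that attain the maximum in $Q(d_k,d_l)$. Let $E_{kl}$ be the event that $\tilde X_i(\omega_k)$ and $\tilde X_j(\omega_l)$ intersect. This event implies a collision. By construction and monotonicity, $\Pr[E_{kl}\mid\omega_k]\le\theta^{kl}$ and $\Pr[E_{kl}\mid\omega_l]\le\theta^{lk}$. The claim lets us apply Lemma~\ref{lem:sparse}, so $p_\A(D)\ge\lambda/(3+\lambda)$. Since $p_\A(D)\le1/4$, we get $\lambda\le1$, and hence $\lambda\le4p_\A(D)$.
\end{proof}

\section{Optimal Collision Probability on Fixed Demand Profiles}\label{sec:fixed}

For a profile sorted in nonincreasing order, write $R:=\sqrt{d_2}+\dots+\sqrt{d_n}$.

\thmsqrt*
\begin{proof}
\emph{Upper bound.} We use the chunks of \binsstar~\cite{DFTW}, but give them unequal sizes. For $0\le j\le\lfloor\log d_2\rfloor$, let $s_j$ be the number of instances with demand at least $2^j$. Summing a geometric series for each instance gives
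\[
Z:=\sum_js_j2^{j/2}\le3.5\sum_i\sqrt{\min(d_i,d_2)}\le7R.
\]
We may assume $Z^2\le m/2$. Then $x_j:=ms_j/(2^{j/2+1}Z)\ge1$. Let chunk $j$ consist of $\lfloor x_j\rfloor\ge x_j/2$ bins of $2^j$ IDs each. The chunks occupy at most $m/2$ IDs in total.

An instance serves requests $2^j,\dots,2^{j+1}-1$ from one uniformly random bin of chunk $j$. After the last chunk it returns the remaining IDs in a fixed order. Only instance $1$ can get that far. Chunk $j$ is used by $s_j$ instances, so the collision probability is at most $\sum_js_j^2/x_j=2Z^2/m$.

\emph{Lower bound.} Fix an algorithm that does not repeat itself. For $k\le n/2$, keep only the first $e_k:=d_{2k}$ IDs of instances $2k-1$ and $2k$, and call these sets $Y_k$ and $Y'_k$. They have the same distribution, and $\sum_k\sqrt{e_k}\ge R/2$. Call a set $X\subseteq[m]$ \defn{heavy} if $\sum_l\Pr[X\cap Y'_l\ne\emptyset]>1$.

If some $Y_k$ is heavy with probability at least $1/2$, then a collision occurs with probability at least $(1-1/\mathrm e)/2$, because the $Y'_l$ are independent. Otherwise, replace each heavy $Y_k$ or $Y'_k$ by the empty set. The resulting marginal vectors $q_k$ have sum at least $e_k/2$. The events $Y_k\cap Y'_l\ne\emptyset$ now satisfy the hypothesis of Lemma~\ref{lem:sparse}, with the empty event assigned to all other pairs of instances. By~\eqref{eq:pair} and $\min(e_k,e_l)\le\sqrt{e_ke_l}$,
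\[
\lambda\ge\sum_{k,l}\frac{\ip{q_k}{q_l}}{\sqrt{e_ke_l}}=\Big\lVert\sum_k\frac{q_k}{\sqrt{e_k}}\Big\rVert^2\ge\frac1m\Big(\sum_k\frac{\sqrt{e_k}}2\Big)^2\ge\frac{R^2}{16m}.
\]
The collision probability is therefore at least $\lambda/(3+\lambda)=\Omega(\min(1,R^2/m))$.
\end{proof}

\cortradeoff*
\begin{proof}
Let $r:=\log(2\beta/\alpha)\ge1$. On $[\lfloor m/2\rfloor]^2$, consider the budget
\[
P(a,b):=\frac1m\min\big(\alpha\max(a,b),\ \beta\min(a,b)\big).
\]
By Theorem~\ref{thm:sqrt} with $n=2$, an $(\alpha,\beta)$-good algorithm without repetitions meets a constant multiple of $P$. So $\capa(P)=O(m)$ by Theorem~\ref{thm:capacity}. The uniform distribution on the $\lfloor\log m\rfloor$ powers of two in the domain gives
\[
\frac1{\capa(P)}\le\frac1{m\lfloor\log m\rfloor}\sum_{k\in\mathbb Z}\min(\alpha,\beta2^{-|k|})=O\Big(\frac{\alpha r}{m\log m}\Big).
\]
Hence $\alpha r=\Omega(\log m)$.

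Conversely, suppose that $\alpha r\ge\log m$. Split the demands into at most $1+(\log m)/r\le2\alpha$ intervals of the form $[2^{kr},2^{(k+1)r})$. If $a$ and $b$ lie in the same interval, then $P(a,b)/\max(a,b)\ge\alpha/(2m)$. Two independent samples from any probability vector fall in the same interval with probability at least $1/(2\alpha)$. Thus $\capa(P)\le4m$, and $\rings(96P)$ uses at most $m$ IDs. Finally, for a sorted profile,
\[
\sum_{i<j}\max(d_i,d_j)\le n\norm D_1,\qquad
\sum_{i<j}\min(d_i,d_j)=\sum_{j\ge2}(j-1)d_j\le\sum_{2\le i\le j}\sqrt{d_id_j}\le R^2.
\]
The first inequality gives collision probability $O(\alpha n\norm D_1/m)$. The second, together with Theorem~\ref{thm:sqrt}, gives collision probability $O(\beta\,p_*(D))$.
\end{proof}

\end{document}
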